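\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SL}{SL}
\def\Bun{\mathrm{Bun}}
\def\CC{\mathbb{C}}\def\QQ{\mathbb{Q}}\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}\def\HH{\mathbb{H}}\def\BB{\mathbb{B}}
\def\Gm{\mathbb{G}_m}\def\Ql{\overline{\QQ}_\ell}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}\def\cO{\mathcal{O}}\def\cU{\mathcal{U}}\def\cV{\mathcal{V}}
\def\fg{\mathfrak{g}}\def\ft{\mathfrak{t}}\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}\def\fh{\mathfrak{h}}
\def\bI{\mathbf{I}}\def\bP{\mathbf{P}}\def\bR{\mathbf{R}}
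\def\tW{\widetilde{W}}\def\tT{\widetilde{T}}
\def\xch{\mathbb{X}^*}\def\xcoch{\mathbb{X}_*}
\def\Mpar{\cM^{\mathrm{par}}}\def\Aa{\cA^{\mathrm{ani}}}
\def\rH{\mathrm{H}}\def\BM{\mathrm{BM}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{ques}[subsubsection]{Question}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\newtheorem*{thc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{cons}[subsubsection]{Construction}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\title{The double affine action over the whole Hitchin base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yun constructed an action of the graded double affine Hecke algebra (DAHA) on the parabolic Hitchin complex over the anisotropic locus. We study this action over the whole Hitchin base. For the stack of all parabolic Higgs bundles, it extends with integral coefficients in every characteristic, and we determine its rational kernel. For stable parabolic Higgs bundles over $\CC$, we prove that the affine Weyl group acts on the direct image complex, although Hecke modifications destroy stability. For logarithmic Higgs fields, in particular for all twisting line bundles of large degree, the DAHA acts on the cohomology of every stable fiber. We show that it need not act on the stable complex itself.
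\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be an almost simple group of rank $r$ over an algebraically closed field $k$, with a Borel subgroup $B$, a maximal torus $T\subset B$ and Weyl group $W$. Let $X$ be a connected smooth projective curve of genus $g$, and let $L$ be a line bundle on $X$. A point of the parabolic Hitchin stack $\Mpar$ consists of
\begin{itemize}
\item a $G$-bundle $\cE$ on $X$ and a Higgs field $\varphi\in\rH^0(X,\Ad(\cE)\otimes L)$;
\item a point $x\in X$ and a Borel reduction of $\cE_x$ preserved by $\varphi$.
\end{itemize}
Put $\fc=\Spec k[\fg]^G$. The invariants of $\varphi$ and the point $x$ define a morphism
\[
f:\Mpar\to\cA\times X,
\]
where $\cA=\rH^0(X,\fc_L)$ always denotes the \emph{whole} Hitchin base.

Let $\tW=\xcoch(T)\rtimes W=W_{\mathrm{aff}}\rtimes\Omega$ be the extended affine Weyl group, with simple reflections $s_0,\dots,s_r$. Let $\xch(\tT)=\ZZ\Lambda\oplus\xch(T)\oplus\ZZ\delta$ be the character lattice of the Kac--Moody torus of \cite[Sec.~3.1]{GSII}, where $\Lambda$ is called $\Lambda_{\mathrm{can}}$. Each $\xi\in\xch(\tT)$ gives a line bundle $\cL(\xi)$ on $\Mpar$. For $\xi\in\xch(T)$ it is associated to the Borel reduction, while $\cL(\delta)=\omega_X$ and $\cL(\Lambda)=\det\bR\Gamma(X,\Ad(\cE))$. The graded DAHA $\HH$ is the ring generated by $\ZZ[\tW]$, $\Sym\xch(\tT)$ and a central element $u$, with relations
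\begin{equation}\label{eq:rel}
s_i\xi-{}^{s_i}\xi\,s_i=\langle\xi,\alpha_i^\vee\rangle u,\qquad
\omega\xi={}^{\omega}\xi\,\omega\quad(\omega\in\Omega).
\end{equation}
Here $\xi$ and $u$ have degree $2$.

The main theorem of Yun's paper \cite{GSII} (see also \cite{Y11}) says that $\HH$ acts on $f_*\Ql$ over an open part of $\Aa\times X$, where $\Aa$ is the anisotropic locus. It assumes that $\deg L\geq2g$ and that the characteristic is zero or large. In characteristic zero the open part is all of $\Aa\times X$. We ask what happens over the rest of $\cA$, which contains the reducible and the non-reduced spectral curves, and the point $0$ under the global nilpotent cone.

\subsection{Main results}

Let $R$ be $\ZZ/\ell^j$, $\ZZ_\ell$ or $\Ql$, with $\ell$ invertible in $k$. For $k=\CC$ we also allow $R=\ZZ$ or $\QQ$ in the classical topology. Functors are derived, and Tate twists are omitted.

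\subsubsection{The whole stack}
Let $\Gm$ scale the Higgs field. On $[\cA/\Gm]\times X$, let $\cN$ be the tensor product of $L$ with the tautological line bundle of $\BB\Gm$. For a stack $S$ of finite type over $[\cA/\Gm]\times X$, let $f_S:\Mpar_S\to S$ be the base change of $[\Mpar/\Gm]$.

\begin{tha}[see Th.~\ref{th:action} and Th.~\ref{th:kernel}]
Let the characteristic of $k$ and the line bundle $L$ be arbitrary.
\begin{enumerate}
\item For every $S$, the graded ring $\HH$ acts on $f_{S,*}R$ and on $f_{S,!}R$, with $\xi$ acting by $c_1(\cL(\xi))$ and $u$ by $-c_1(\cN)$.
\item Let $R=\Ql$. For $S=\cA\times X$, the kernel of the action of $\HH\otimes\Ql$ on $f_*\Ql$ is generated by the kernel of $\Ql[u,\delta]\to\rH^*(X)$. For $S=[\cA/\Gm]\times X$, it is $(\delta^2)$ if $g\neq1$ and $(\delta)$ if $g=1$. On the cohomology of the nilpotent cone $\Mpar_{0,x}$, it is $(u,\delta)$.
\end{enumerate}
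\end{tha}

This action extends Yun's, up to a sign discussed in Rem.~\ref{rm:sign}. Yun himself extended the $\tW$-action to generically regular semisimple Higgs fields in \cite{Y14}. Our construction glues Springer actions of parahoric subgroups, an idea of Lusztig \cite{Lu}, as Oblomkov and Yun do over $\CC$ in \cite[Sec.~7]{OY}. With rational coefficients in large characteristic, (1) is an application of their method. The new points are the small characteristics, the integral coefficients and the kernel.

\subsubsection{Stable Higgs bundles}
Outside $\Aa$ the morphism $f$ is not proper, and one usually imposes a stability condition. Let $k=\CC$ and $\deg L\geq2g$. A \emph{proper model} is a smooth Deligne--Mumford open substack $\cU\subset\Mpar$ which is proper over $\cA\times X$ and contains the anisotropic part. Stable parabolic Higgs bundles with small generic weights form one (Prop.~\ref{p:exist}). Put
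\[
K_{\cU}=(f|_{\cU})_*\QQ\in D^b_c(\cA\times X).
\]
Hecke modifications do not preserve $\cU$, so Lusztig's method does not apply. But $\tW$ acts on $\cU$ birationally, and we can take the closures of the graphs. The following is the principal result of the paper.

\begin{thb}[see Th.~\ref{th:W} and Th.~\ref{th:fibers}]
Let $\cU$ be a proper model.
\begin{enumerate}
\item The closures of the graphs define an action of $\tW$ on $K_{\cU}$ which extends Yun's action. Up to a canonical $\tW$-equivariant isomorphism, $K_{\cU}$ is independent of $\cU$.
\item Suppose $L\cong\omega_X(E)$ for a reduced effective divisor $E$ containing $x$. Then $\tW$ and the Chern classes define an action of $\HH/(u,\delta)$ on the restriction of $K_{\cU}$ to $\cA_c\times\{x\}$, for each fiber $\cA_c$ of the residue map $\cA\to\fc^E$. In particular, this ring acts on $\rH^*(\cU_{a,x})$ for every $a\in\cA$.
\item If $\deg L\geq4g-1$, then $\HH$ acts on the sheaf $\bigoplus_i\bR^i(f|_{\cU})_*\QQ$ over all of $\cA\times X$.
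\end{enumerate}
\end{thb}

Maulik and Shen \cite[Sec.~3]{MS} extended to the stable locus in type A the part of Yun's theory that they needed for $P=W$. Gukov and Witten \cite{GW} describe a monodromy action of the affine Weyl group on the global cohomology of parabolic Higgs moduli spaces, and Su \cite{Su} uses such monodromy for general $G$. Part (1) gives an action on the complex itself, with the point $x$ moving, for every $L$ allowed in \cite{GSII}.

\subsubsection{An obstruction}
The strongest statement one could hope for is that $\HH$ acts on $K_{\cU}$. This is false, even if one is free to redefine the actions of $\tW$, $\Lambda$ and $\xch(T)$.

\begin{thc}[see Th.~\ref{th:nogo}]
Let $G=\SL(2)$, $X=\PP^1$ and $L=\cO(b)$ with $b\geq2$ even. For no proper model $\cU$ is there a graded action of $\HH$ on $K_{\cU}$ in which $\delta$ acts by $c_1(\omega_X)$ and $u$ by $\pm c_1(L)$.
\end{thc}

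So the cohomology sheaves in Th.~B(3) cannot be replaced by the complex. We do not know whether the bound $4g-1$ there can be lowered to $2g$.

\subsection{Organization of the paper and remarks on the proofs}

Sec.~\ref{s:stack} proves Th.~A. Each simple reflection is defined by a vector field on a $\PP^1$-fibration. The braid relations are checked for adjoint Levi quotients, which have regular semisimple elements in every characteristic.

Sec.~\ref{s:proper} proves Th.~B(1). We must show that composing two graph closures creates no excess cycle. The fibers of the composite are dominated by spaces with $\rH^1=0$, so they cannot move in the abelian part of a Hitchin fiber. We combine this with dimension estimates modeled on those of Ng\^o \cite{Ngo} and Chaudouard--Laumon \cite{CL}; see \cite{dCFHM} for related results for general $G$. We prove the estimates in the form we need.

Sec.~\ref{s:chern} proves the rest of Th.~B by moving the residues to generic position, a device taken from \cite{HMMS,MSY}. It then proves Th.~C by taking traces in \eqref{eq:rel}. App.~\ref{s:app} contains a general lemma on closures of graphs.

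\section{The action on the whole parabolic Hitchin stack}\label{s:stack}

In this section, $k$ and $L$ are arbitrary.

\subsection{Parahoric Hitchin stacks}\label{ss:parahoric}
For a standard parahoric subgroup $\bP$, let $\Bun_{\bP}$ classify $G$-bundles with a $\bP$-level structure at a varying point of $X$. Let $\Ad_{\bP}$ be the corresponding adjoint bundle, and let $\cM_{\bP}$ classify in addition a section of $\Ad_{\bP}\otimes L$. These definitions, from \cite[Sec.~2]{GSII}, make sense in any characteristic. For the Iwahori subgroup $\bI$ we have $\cM_{\bI}=\Mpar$.

Let $\bP_i$ be the parahoric subgroup attached to $s_i$. We use the following facts from \cite[Sec.~3]{GSII}.
\begin{enumerate}
\item[(a)] The morphism $\Bun_{\bI}\to\Bun_{\bP_i}$ is a $\PP^1$-fibration with relative tangent bundle $\Ad_{\bP_i}/\Ad_{\bI}=\cL(-\alpha_i)$. On its fibers, $\cL(\xi)$ has degree $-\langle\xi,\alpha_i^\vee\rangle$.
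\item[(b)] The group $\Omega$ acts on $\Mpar$ from the right by automorphisms $\sigma_\omega$ over $\cA\times X$. They permute the projections to the $\cM_{\bP_i}$ as $\Omega$ permutes the $s_i$, and $\sigma_\omega^*\cL(\xi)\cong\cL({}^\omega\xi)$.
\end{enumerate}
The characteristic plays no role here. For $\xi\in\xch(T)\oplus\ZZ\delta$, the assertions follow from the definition of $\cL(\xi)$ as an associated bundle. For $\Lambda$, note that $\Lambda+2\rho$ is fixed by $\Omega$ and pairs to $2$ with every $\alpha_i^\vee$. The bundle $\cL(\Lambda+2\rho)=\det\bR\Gamma(\Ad_{\bI})$ is $\Omega$-invariant, and $\cL(\Lambda+2\rho-\alpha_i)=\det\bR\Gamma(\Ad_{\bP_i})$ comes from $\Bun_{\bP_i}$.

\begin{lemma}\label{l:cart}
Let $H$ be the adjoint group of the Levi quotient of $\bP$, and let $B_H$ be the image of $\bI$ in $H$. There is a Cartesian square
\[
\begin{CD}
[\Mpar/\Gm] @>>> [\fb_H/(B_H\times\Gm)]\\
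@V{\pi_{\bP}}VV @VV{\pi_H}V\\
[\cM_{\bP}/\Gm] @>>> [\fh/(H\times\Gm)].
\end{CD}
\]
Moreover, $f$ factors through $\cM_{\bP}$.
\end{lemma}
\begin{proof}
The group of changes of local coordinate is connected, so it acts on $H$ by inner automorphisms. Evaluating $\varphi$ at $x$ therefore gives the horizontal maps. The square is Cartesian because $\bP/\bI=H/B_H$ and $\mathrm{Lie}\,\bP/\mathrm{Lie}\,\bI=\fh/\fb_H$.

By Grothendieck's covering theorem, every element of $\fh$ is conjugate into $\fb_H$. So every element of $\mathrm{Lie}\,\bP$ is conjugate into $\mathrm{Lie}\,\bI\subset\fg[[t]]$. The polar coefficients of an invariant polynomial are thus polynomial functions on $\mathrm{Lie}\,\bP$ which vanish at all $k$-points, hence identically.
\end{proof}

\subsection{Simple reflections}

\begin{cons}\label{cons:s}
Let $p:Y\to Z$ be a smooth $\PP^1$-fibration of stacks, $\cN$ a line bundle on $Z$, and $v$ a section of $T_p\otimes p^*\cN$. Let $\iota:Y_0\to Y$ be the zero scheme of $v$, and put $\pi=p\iota$. The localized first Chern class of $v$ gives $\iota_!:\iota_*R\to R[2]$, and the trace gives $p_!:p_*R[2]\to R$. Define $s\in\End(\pi_*R)$ by requiring $1+s$ to be
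\[
\pi_*R\xrightarrow{\iota_!}p_*R[2]\xrightarrow{p_!}R\xrightarrow{p^*}p_*R\xrightarrow{\iota^*}\pi_*R.
\]
This construction commutes with every base change on $Z$. If $\pi$ is an \'etale double cover, $s$ is the deck transformation. The class $1\in\rH^0(Y_0)$ is always fixed by $s$, because $T_p$ has degree $2$.
\end{cons}

\begin{lemma}\label{l:cross}
Let $\cF$ be a line bundle on $Y$ of degree $j$ on the fibers of $p$. Put $\xi=c_1(\cF)$ and $\xi'=\xi-jc_1(T_p)$. Then $s\xi-\xi's=jc_1(\cN)$ as morphisms $\pi_*R\to\pi_*R[2]$.
\end{lemma}
\begin{proof}
On $Y\times_ZY$, the line bundle $\mathrm{pr}_2^*\cF\otimes\mathrm{pr}_1^*(\cF^{-1}\otimes T_p^{j})\otimes\cO(-j\Delta)$ is trivial on the fibers over $Z$ and on the diagonal $\Delta$. Hence it is trivial, and $\mathrm{pr}_2^*\xi-\mathrm{pr}_1^*\xi'=j[\Delta]$. As correspondences, the classes $1$ and $[\Delta]$ act on $p_*R$ by $p^*p_!$ and by the identity. Therefore $p^*p_!\,\xi-\xi'\,p^*p_!=j$. Composing with $\iota_!$ and $\iota^*$ gives
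\[
(1+s)\xi-\xi'(1+s)=j\,\iota^*\iota_!=jc_1(T_p)+jc_1(\cN).
\]
Now subtract $\xi-\xi'=jc_1(T_p)$.
\end{proof}

Let $H$ be an adjoint group, and let $P_i\supset B_H$ be the parabolic subgroup attached to a simple root. Construction \ref{cons:s} applies to the morphism
\[
[\fb_H/(B_H\times\Gm)]\to[\mathfrak{p}_i/(P_i\times\Gm)].
\]
Pushing forward, we obtain an element $s_i\in\End(\pi_{H,*}R)$.

\begin{lemma}\label{l:braid}
These elements satisfy the Coxeter relations of the Weyl group $W_H$.
\end{lemma}
\begin{proof}
Let $\widetilde{\fh}\to\fh$ be the Grothendieck resolution. The Steinberg variety $\mathrm{St}=\widetilde{\fh}\times_{\fh}\widetilde{\fh}$ is the union of the irreducible pieces
\[
\mathrm{St}_w=H\times^{B_H\cap{}^wB_H}(\fb_H\cap{}^w\fb_H),\qquad w\in W_H,
\]
each of dimension $\dim\fh$. The module $\End(\pi_{H,*}R)$ is the top Borel--Moore homology of $\mathrm{St}$, so it is free on these pieces.

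Since $H$ is adjoint, every root is part of a basis of the character lattice. Hence the Lie algebra of the maximal torus contains an element $h$ with $d\alpha(h)\neq0$ for all roots $\alpha$. On each $W_H$-translate of the big cell of $H/B_H$, the vector field of $h$ is linear and invertible. So the fiber of $\widetilde{\fh}$ over $h$ is the reduced scheme $W_H$, and $\widetilde{\fh}\to\fh$ is finite \'etale over a neighborhood of $h$.

Every $\mathrm{St}_w$ has a point over $h$. It follows that $\End(\pi_{H,*}R)$ acts faithfully on the stalk at $h$. This stalk is the module of functions on $W_H$, and $s_i$ acts on it by right translation.
\end{proof}

\subsection{The action and its kernel}

\begin{theorem}\label{th:action}
For every $S$, the ring $\HH$ acts on $f_{S,*}R$ and $f_{S,!}R$, with $\xi\mapsto c_1(\cL(\xi))$ and $u\mapsto-c_1(\cN)$.
\end{theorem}
\begin{proof}
We divide by $\Gm$ and change base to $S$, without changing notation. On the $\PP^1$-fibration $\cM_{\bP_i}\times_{\Bun_{\bP_i}}\Bun_{\bI}\to\cM_{\bP_i}$, the Higgs field gives a section of $(\Ad_{\bP_i}/\Ad_{\bI})\otimes\cN$ with zero scheme $\Mpar$. Construction \ref{cons:s} gives an endomorphism $s_i$ of $\pi_{\bP_i,*}R$. We push it forward to $S$ by either direct image functor. The first relation in \eqref{eq:rel} follows from Lem.~\ref{l:cross} and Sec.~\ref{ss:parahoric}(a).

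If $\bP\supset\bP_i$, these data are pulled back from the corresponding data for the group $H$ of Lem.~\ref{l:cart}. By proper base change and Lem.~\ref{l:braid}, the $s_i$ with $\bP_i\subset\bP$ satisfy their Coxeter relations on $\pi_{\bP,*}R$. Every Coxeter relation of $W_{\mathrm{aff}}$ occurs for some $\bP$, so $W_{\mathrm{aff}}$ acts.

Finally, let $\omega\in\Omega$ act by $\sigma_\omega^*$. The remaining relations follow from Sec.~\ref{ss:parahoric}(b).
\end{proof}

\begin{remark}\label{rm:sign}
Where Yun's $\tW$-action is defined, it agrees with ours. By \cite[Sec.~3.5 and 4.1]{GSII}, his $\omega$ is $\sigma_\omega^*$, and his $s_i$ comes from the unique endomorphism of $\pi_{\bP_i,*}\Ql$ that is generically the deck transformation.

In \cite{GSII}, $u$ is sent to $+c_1(L)$. The difference arises in Sec.~3.6 of that paper, where the Chern class of the ideal of the diagonal is taken to be $[\Delta]$ rather than $-[\Delta]$. Replacing every $\cL(\xi)$ by its dual restores the plus sign.
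\end{remark}

\begin{theorem}\label{th:kernel}
Let $\Theta$ be $\{1\}$ or $\Gm$, let $\cA'$ be $\cA$ or $\{0\}$, and let $X'$ be $X$ or a point of $X$. Put $S=[\cA'/\Theta]\times X'$, and let $I$ be the kernel of $\Ql[u,\delta]\to\rH^*(\BB\Theta\times X')$. Then $I$ generates the kernel of the action of $\HH\otimes\Ql$, both on $f_{S,*}\Ql$ and on $\rH^*(\Mpar_S)$.
\end{theorem}
\begin{proof}
Clearly $I$ acts by zero. For the converse, identify $\ZZ\Lambda\oplus\xch(T)$ with $\xch(\tT)/\ZZ\delta$, and let $P$ be its symmetric algebra over $\Ql$. A translation $\lambda\in\xcoch(T)$ fixes $\xch(T)\subset P$ and sends $\Lambda$ to $\Lambda-\lambda^*$, where $\lambda^*=\sum_\alpha\langle\alpha,\lambda\rangle\alpha$; see \cite[Sec.~3.1]{GSII}. Thus $\tW$ acts faithfully on the domain $P$. By Dedekind's lemma, the natural action $*$ of $P\rtimes\tW$ on $P$ is faithful.

Let $\mathrm{ev}_\lambda:P\to\rH^*(\BB T)$ be the substitution $\Lambda\mapsto\lambda^*$. These maps are jointly injective, since a nonzero polynomial over a domain has finitely many roots.

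Fix $y\in X$. The $T$-bundle $\cO(\lambda y)$, with the zero Higgs field and the standard Borel reduction, defines
\[
j_\lambda:\BB\Theta\times X'\times\BB T\to\Mpar_S.
\]
By Riemann--Roch, $T$ acts on the determinant line with weight $\sum_\alpha(\langle\alpha,\lambda\rangle+1-g)\alpha=\lambda^*$. Hence $j_\lambda^*(F\cdot1)\equiv\mathrm{ev}_\lambda(F)$ for $F\in P$, modulo the ideal generated by $\rH^{>0}(\BB\Theta\times X')$.

Choose homogeneous $c_i\in\Ql[u,\delta]$ forming a basis modulo $I$. Modulo $I$, any element of $\HH\otimes\Ql$ can be written as $h=\sum c_ih_i$ with $h_i\in P\otimes\Ql[\tW]$. Suppose that some $h_i$ is nonzero. Among such indices choose $i_0$ with $e=\deg c_{i_0}$ minimal. Choose $F$ and $\lambda$ with $\mathrm{ev}_\lambda(h_{i_0}*F)\neq0$. We have $wF\equiv{}^wF\,w$ modulo $(u,\delta)$, and $\tW$ fixes the class $1$. So the component of $j_\lambda^*(hF\cdot1)$ in $\rH^e(\BB\Theta\times X')\otimes\rH^*(\BB T)$ is
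\[
\sum_{\deg c_i=e}c_i\otimes\mathrm{ev}_\lambda(h_i*F)\neq0.\qedhere
\]
\end{proof}

For $\Theta=\Gm$ we have $\rH^*(\BB\Theta\times X)=\rH^*(X)[u]$, and $\delta$ is $2g-2$ times the class of a point. This gives the equivariant case of Th.~A(2). The other two cases have $\Theta=\{1\}$.

\section{The affine Weyl group action on proper models}\label{s:proper}

In this section, we prove Th.~B(1). From now on $k=\CC$, the coefficients are $\QQ$, and $\deg L\geq2g$. Let $N$ be the number of positive roots, and put
\[
m=\deg L-2g+2,\qquad d=N\deg L+r(g-1),\qquad n=1+\dim G\cdot\deg L.
\]
Note that $n=1+2d+rm$.

\subsection{Proper models}

\begin{defn}
A \emph{proper model} is an open substack $\cU\subset\Mpar$ which is smooth, Deligne--Mumford, proper over $\cA\times X$, and contains $f^{-1}(\Aa\times X)$. We write $U$ for its coarse moduli space.
\end{defn}

We use the following known result; see \cite[Sec.~2.8]{Sch}, \cite{AHLH} and \cite{FH}. The stack of semistable $L$-twisted $G$-Higgs bundles is of the form $[Q/H]$, where $H$ is reductive and $Q$ is a scheme of finite type with a good quotient $\overline Q$ proper over $\cA$. Recall also that in characteristic zero the adjoint Higgs bundle of a semistable pair is semistable.

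\begin{prop}\label{p:exist}
Proper models exist.
\end{prop}
\begin{proof}
Let $Q'\to Q\times X$ be the pull-back of $\Mpar$. It is projective, and $\cL(-\xi)$ is relatively ample for $\xi\in\xch(T)$ regular dominant. Choose such a $\xi$ which is nonzero on every $W$-conjugate of a fundamental coweight. Let $Q''\subset Q'$ be the semistable locus for $\cL(-\xi)$ relative to $\overline Q\times X$. Its good quotient is projective over $\overline Q\times X$.

Suppose that the stabilizer of a point of $Q''$ contains $\Gm$. Then the Higgs bundle reduces to a proper Levi subgroup, whose connected center acts by automorphisms fixing the Borel reduction. This center contains a multiple of a conjugate of a fundamental coweight. That cocharacter acts nontrivially on the fiber of $\cL(-\xi)$, contradicting semistability. Closed orbits have reductive stabilizers, so their stabilizers are finite. Hence all points of $Q''$ are stable, and $\cU=[Q''/H]$ is Deligne--Mumford and proper over $\cA\times X$.

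A Higgs bundle over $\Aa$ has no invariant reduction to a proper parabolic subgroup. So it is semistable, and its automorphism group contains no $\Gm$. All orbits in $Q|_{\Aa}$ are therefore closed with finite stabilizers. By the Hilbert--Mumford criterion, $Q'|_{\Aa}\subset Q''$.

By Serre duality, the obstruction space of $\cU\to X$ is dual to a space of sections of $\Ad(\cE)\otimes\omega_X\otimes L^{-1}(x)$ commuting with $\varphi$. A nonzero such section gives an invariant line subsheaf of $\Ad(\cE)$ of degree $m-1>0$, contradicting semistability. So $\cU$ is smooth.
\end{proof}

\subsection{The dimension of the fibers}

\begin{lemma}\label{l:fiber}
Every fiber of $f$ has dimension at most $d$.
\end{lemma}
\begin{proof}
Scaling the Higgs field to zero and using semicontinuity of the fiber dimension, we reduce to $\Mpar_{0,x}$. Let $\varphi$ be nilpotent, and let $\fg=\bigoplus\fg_i$ be the Jacobson--Morozov grading of its generic nilpotent orbit. Let $P$ be the parabolic subgroup with Lie algebra $\fg_{\geq0}$. There is a unique $P$-reduction $\cE_P$ such that $\varphi$ takes values in $\fg_{\geq2}$ and lies generically in the open $P$-orbit. Put
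\[
\cF_i=\Ad_{\bI}(\cE)\cap\cE_P(\fg_{\geq i}),\qquad\gr_i=\cF_i/\cF_{i+1}.
\]

It suffices to bound the dimension of the stack of these data, for a fixed orbit and a fixed relative position of $\cE_P$ and the Borel reduction at $x$. Its deformation complex is $\ad\varphi:\cF_0\to\cF_2\otimes L$. This map is generically surjective, so the second hypercohomology vanishes. The stack is therefore smooth of dimension
\[
\chi(\cF_2\otimes L)-\chi(\cF_0)=\dim\fg_{\geq2}\cdot\deg L-\chi(\gr_0)-\chi(\gr_1).
\]

Write $\dim\fg_0=r+2N_0$ and $\dim\fg_1=N_1$. A Borel subalgebra contains exactly one of any two opposite root spaces. Hence $\deg\gr_0=-N_0$ and $\deg\gr_1+\deg\gr_{-1}=-N_1$. The map $\ad\varphi:\gr_{-1}\to\gr_1\otimes L$ is generically bijective, so $-2\deg\gr_1\leq N_1(\deg L+1)$. Thus
\[
-\chi(\gr_0)=r(g-1)+N_0(2g-1),\qquad-\chi(\gr_1)\leq\tfrac12N_1(\deg L+2g-1).
\]
The lemma follows, since $2g-1\leq\deg L$ and $N=N_0+N_1+\dim\fg_{\geq2}$.
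\end{proof}

\subsection{The abelian part of a fiber}\label{ss:abelian}
For $a\in\cA$, let $q:Y_a\to X$ be the normalization of the reduced cameral curve. It carries an action of $W$ with quotient $X$, and a $W$-invariant tautological section $\tau$ of $\ft\otimes q^*L$. Consider the vector bundle $\cV_a=(q_*\omega_{Y_a}\otimes\ft)^W$ on $X$, and put
\[
r(a)=\operatorname{rank}\cV_a,\qquad e(a)=h^0(\cV_a),\qquad c(a)=h^1(\cV_a).
\]
Let $C$ be a component of $Y_a$, with stabilizer $W_C\subset W$. Let $M\subset G$ be the centralizer of the generic value of $\tau|_C$. It is a Levi subgroup, and $C\to X$ is Galois with group $\Pi=W_C/W_M$. If $\mathfrak z$ is the Lie algebra of the center $Z_M$, then
\[
r(a)=\dim\mathfrak z,\qquad e(a)=\dim(\rH^0(C,\omega_C)\otimes\mathfrak z)^\Pi,\qquad c(a)=\dim\mathfrak z^\Pi.
\]
The point $a$ is anisotropic exactly when $r(a)=r$ and $c(a)=0$; see \cite[Sec.~4.10]{Ngo}.

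\begin{lemma}\label{l:strata}
There is a finite stratification of $\cA$ such that on each stratum $Z$ the numbers $r(a)$, $e(a)$, $c(a)$ are constant and
\[
\dim Z\leq e(a)+m\,r(a)-c(a).
\]
\end{lemma}
\begin{proof}
By Noetherian induction, it suffices to treat a dense open subset of a given irreducible $Z\subset\cA$. After shrinking, $Z$ is smooth, and the normalization $\mathcal Y$ of the reduced universal cameral curve over $Z$ is smooth over $Z$ with fibers $Y_a$. The three numbers are then constant.

Let $v\in T_aZ$. Where $q$ is \'etale, the vector $(v,0)$ on $Z\times X$ lifts to a vector field $\tilde v$ along $Y_a$. If $y$ is a relative local coordinate on $\mathcal Y/Z$ and $t$ is a local coordinate on $X$, then
\[
\tilde v=v-\frac{v(t)}{\partial_yt}\,\partial_y.
\]
So the poles of $\tilde v(\tau)$ are bounded by the ramification divisor of $q$. In other words, $\tilde v(\tau)$ is a section of $\cV_a\otimes L\otimes\omega_X^{-1}$. The linear map $v\mapsto\tilde v(\tau)$ is injective, because $a$ is the image of $\tau$ in $\fc$.

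Finally, $L\otimes\omega_X^{-1}$ has degree $m>0$, so $\rH^1(Y_a,\omega_{Y_a}\otimes q^*(L\otimes\omega_X^{-1}))=0$. Hence $h^0(\cV_a\otimes L\otimes\omega_X^{-1})=\chi(\cV_a)+m\,r(a)$.
\end{proof}

\begin{prop}\label{p:H1}
Let $\cU$ be a proper model. Let $F$ be a nonempty algebraic space of finite type with $\rH^1(F,\QQ)=0$. Then the image of any morphism $F\to U_{a,x}$ has dimension at most $d-e(a)$.
\end{prop}
\begin{proof}
Choose a dense open subset of $X-\{x\}$ whose preimage $C^\circ\subset C$ is \'etale over it, and such that $\tau$ has centralizer $M$ at every point of $C^\circ$. Let $\fc_M^\circ\subset\ft/W_M$ be the locus where no root outside $M$ vanishes. Over $\fc_M^\circ$, the morphism $[\mathrm{Lie}\,M/M]\to[\fg/G]\times_{\fc}(\ft/W_M)$ is an isomorphism: it is \'etale, and it is an equivalence on points by the Jordan decomposition. So $\tau$ determines an $M$-reduction $\cE_M$ of the universal Higgs bundle over $C^\circ\times\Mpar_{a,x}$. Let $\cE_{\mathrm{ab}}$ be the induced torsor under the torus $M/[M,M]$.

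Choose a smooth connected variety $V$ with compatible morphisms to $F$ and to $\cU_{a,x}$, such that $V\to U_{a,x}$ is quasi-finite and $\dim V$ is the dimension of the image of $F$.

\emph{Step 1: the torsors $\cE_{\mathrm{ab}}|_{C^\circ\times\{v\}}$, for $v\in V$, are all isomorphic.} A character of $M$ gives a line bundle on $C^\circ\times\cU_{a,x}$. Its rational Chern class comes from $C^\circ\times U_{a,x}$. Since $V\to U_{a,x}$ factors through $F$, the K\"unneth component of this class in $\rH^1(C^\circ)\otimes\rH^1(V)$ is zero. Extend the line bundle from $C^\circ\times V$ to the smooth variety $C\times V$. As $\rH^1(C)\to\rH^1(C^\circ)$ is injective, the resulting morphism $V\to\mathrm{Pic}(C)$ is zero on rational $\rH_1$. Such a morphism is constant.

\emph{Step 2: moving $V$ in the abelian directions.} Let $\lambda\in\xcoch(Z_M)$ and $y\in C^\circ$. On the formal disc at $q(y)$, identified with the disc at $y$, we may twist $\cE_M$ by $\cO(\lambda y)$. The Higgs field stays regular, because $\lambda$ is central in $M$. Regluing gives an algebraic family of automorphisms $h_{\lambda,y}$ of $\Mpar_{a,x}$. Over $C^\circ$, this automorphism twists $\cE_M$ by the divisor $\sum_{\gamma\in\Pi}(\gamma\lambda)(\gamma y)$.

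Let $(\lambda_j)_{j\in J}$ list a basis of $\xcoch(Z_M)$, with each element repeated as many times as the genus of $C$. Put $P=(C^\circ)^J$ and fix a base point $(y_j^0)\in P$. For $p=(y_j)\in P$, define
\begin{align*}
h_p&=\prod_jh_{\lambda_j,y_j}\,h_{\lambda_j,y_j^0}^{-1},\\
\beta(p)&=\sum_j\sum_{\gamma\in\Pi}(\gamma y_j-\gamma y_j^0)\otimes\gamma\lambda_j\ \in\ \mathrm{Jac}(C)\otimes\xcoch(Z_M).
\end{align*}
By Jacobi inversion, $\beta(P)$ is dense in the image of the endomorphism $\sum_\gamma\gamma$. This abelian variety has tangent space $(\rH^1(C,\cO_C)\otimes\mathfrak z)^\Pi$, hence dimension $e(a)$.

\emph{Step 3: counting dimensions.} The set $O$ of $(p,v)\in P\times V$ with $h_p(v)\in\cU$ is open and nonempty. Let $D$ be the image of
\[
O\to U_{a,x}\times\bigl(\mathrm{Jac}(C)\otimes\xcoch(Z_M)\bigr),\qquad(p,v)\mapsto(h_p(v),\beta(p)).
\]
The second projection of $D$ has image of dimension $e(a)$. Its nonempty fibers have dimension at least $\dim V$, because each $h_p$ is an automorphism. So $\dim D\geq e(a)+\dim V$.

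Suppose $h_p(v)\cong h_{p'}(v')$. By Step 1, $\beta(p)-\beta(p')$ induces the trivial $M/[M,M]$-torsor on $C^\circ$. Only countably many elements of $\mathrm{Jac}(C)\otimes\xcoch(Z_M)$ do so, since $C-C^\circ$ is finite and $Z_M^\circ\to M/[M,M]$ is an isogeny. So the first projection of the constructible set $D$ has countable, hence finite, fibers. Now Lem.~\ref{l:fiber} gives $\dim D\leq d$.
\end{proof}

\subsection{Composition of the correspondences}
Put $\cB=\cA\times X$. Let $\cB^\circ\subset\Aa\times X$ be the open set where $a(x)$ is regular semisimple.

\begin{prop}\label{p:small}
Let $\cU,\cU'$ be proper models, and let $\Sigma\subset U\times_{\cB}U'$ be closed. Suppose that each fiber of $\Sigma\to U$ is the image of an algebraic space $F$ of finite type with $\rH^1(F,\QQ)=0$. Then $\dim\Sigma\leq n$, and the part of $\Sigma$ over $\cB-\cB^\circ$ has dimension less than $n$.
\end{prop}
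\begin{proof}
Let $Z$ be a stratum as in Lem.~\ref{l:strata}. By Lem.~\ref{l:fiber} and Prop.~\ref{p:H1},
\[
\dim\Sigma|_{Z\times X}\leq(\dim Z+1)+d+(d-e(a))\leq1+2d+m\,r(a)-c(a).
\]
The right side is at most $n$, with equality only if $Z\subset\Aa$. In that case, for each $a\in Z$ there are only finitely many $x$ with $(a,x)\notin\cB^\circ$. So outside $\cB^\circ$ the term $\dim Z+1$ can be replaced by $\dim Z$.
\end{proof}

Every component of $\Mpar$ has at least the expected dimension, which is
\[
\dim\Bun_{\bI}+\chi(\Ad_{\bI}\otimes L)=n.
\]
Applying Prop.~\ref{p:small} to the diagonal, we see that $U$ has pure dimension $n$ and that $U|_{\cB^\circ}$ is dense in $U$.

\begin{cons}
Over $\cB^\circ$, all proper models coincide with $\Mpar$, and $\tW$ acts there from the right by automorphisms $\sigma_w$ \cite[Cor.~4.3.8]{GSI}. Here $\sigma_{s_i}$ is the deck transformation over $\cM_{\bP_i}$. For proper models $\cU,\cU'$, let $\Gamma_w\subset U\times_{\cB}U'$ be the closure of the graph of $\sigma_w$. As recalled in App.~\ref{s:app}, it defines a morphism
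\[
w_{\cU,\cU'}=[\Gamma_w]_\#:K_{\cU'}\to K_{\cU}.
\]
\end{cons}

Yun's correspondences are the closures of the same graphs in the Hecke stack. They map properly and birationally onto $\Gamma_w|_{\Aa\times X}$, so over $\Aa\times X$ we recover his operators.

\begin{theorem}\label{th:W}
For proper models $\cU,\cU',\cU''$ and $w,w'\in\tW$, we have
\[
w_{\cU,\cU'}\circ w'_{\cU',\cU''}=(ww')_{\cU,\cU''}.
\]
Consequently $w\mapsto w_{\cU,\cU}$ is an action of $\tW$ on $K_{\cU}$, and the morphisms $1_{\cU,\cU'}$ form a transitive system of $\tW$-equivariant isomorphisms.
\end{theorem}
\begin{proof}
Let $\Sigma\subset U\times_{\cB}U''$ be the image of $\Gamma_w\times_{U'}\Gamma_{w'}$. By Lem.~\ref{l:graphs}(1), Prop.~\ref{p:small} applies to $\Sigma$. Lem.~\ref{l:graphs}(2) then gives the formula. The consequences follow because $\Gamma_1\subset U\times_{\cB}U$ is the diagonal.
\end{proof}

\section{Relation with the Chern class action}\label{s:chern}

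In this section, we fix a proper model $\cU$ and write $K=K_{\cU}$. The group $\tW$ acts on $K$ by Th.~\ref{th:W}, and $\xi$ and $u$ act by Chern classes. Over $\cB^\circ$ these are the operators of Th.~\ref{th:action}, so the relations \eqref{eq:rel} hold there. We study how far they persist.

\subsection{Moving the residues}
Suppose $L=\omega_X(E)$, where $E$ is a reduced effective divisor containing $x$, and put $E'=E-x$. Let $K_x$ be the restriction of $K$ to $\cA\times\{x\}$. Write $\cA_c$ for the fiber of the residue map $\cA\to\fc^E$ over $c$.

\begin{lemma}\label{l:smooth}
The residue morphism $\cU_x\to\ft\times[\fg/G]^{E'}$ is smooth.
\end{lemma}
\begin{proof}
The sections of $\Ad(\cE)$ whose value at $x$ lies in the nilradical of the Borel subalgebra form the bundle $\Ad_{\bI}^*(-x)$. So the relative deformation complex is
\[
\ad\varphi:\Ad_{\bI}(-E')\to\Ad_{\bI}^*\otimes\omega_X.
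\]
Its second hypercohomology is dual to the kernel of $\ad\varphi$ on $\rH^0(\Ad_{\bI})$. This kernel is the Lie algebra of the automorphism group, which vanishes on $\cU$.
\end{proof}

Call $t=(t_y)\in\ft^E$ \emph{generic} if $t_x$ is regular and $\sum_y\langle\varpi_y,t_y\rangle\neq0$ whenever all the $\varpi_y$ lie in the $W$-orbit of one fundamental weight. This excludes finitely many hyperplanes.

\begin{lemma}\label{l:generic}
If $c$ is the image of a generic $t$, then $\cA_c\times\{x\}\subset\cB^\circ$.
\end{lemma}
\begin{proof}
Let $a\in\cA_c$. Since $t_x$ is regular, $r(a)=r$. If $a$ is not anisotropic, the group $W_C$ of Sec.~\ref{ss:abelian} fixes a nonzero vector of $\ft$. It then lies in a proper parabolic subgroup of $W$, so it fixes a conjugate $\varpi$ of a fundamental weight. The section $\langle\varpi,\tau\rangle$ descends from $C$ to a section of $\omega_X(E)$. Its residue at $y\in E$ has the form $\langle\varpi_y,t_y\rangle$ with $\varpi_y\in W\varpi$. The residue theorem contradicts genericity.
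\end{proof}

\begin{prop}\label{p:vanish}
Let $\cF$ be a complex on $\cA\times\{x\}$, and let $\theta:\cF\to K_x$ be a morphism which vanishes over $\cB^\circ$. Then $\theta|_{\cA_c}=0$ for every $c\in\fc^E$.
\end{prop}
\begin{proof}
Put
\[
\widehat{\cU}=\cU_x\times_{[\fg/G]^{E'}}[\fb/B]^{E'},\qquad\widehat{\cA}=\cA\times_{\fc^E}\ft^E.
\]
Let $\widehat K$ be the direct image of $\QQ$ under the proper morphism $\widehat{\cU}\to\widehat{\cA}$, and let $\nu:\widehat{\cA}\to\cA$ be the finite projection. The constant sheaf is a direct summand of the Grothendieck--Springer sheaf. So $K_x$ is a direct summand of $\nu_*\widehat K$, and $\theta$ gives by adjunction a morphism $\hat\theta:\nu^*\cF\to\widehat K$. The space $\nu^{-1}(\cA_c)$ is a finite disjoint union of fibers $\widehat{\cA}_t$, with $t\in\ft^E$. It therefore suffices to show that $\hat\theta$ vanishes on each $\widehat{\cA}_t$.

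Restrict everything to a line in $\ft^E$ joining $t$ to a generic point, and let $\Psi$ be the nearby cycle functor at $t$. All but finitely many points of the line are generic, so $\Psi(\hat\theta)=0$ by Lem.~\ref{l:generic}. By Lem.~\ref{l:smooth}, $\widehat{\cU}$ is smooth over $\ft^E$. Nearby cycles commute with proper direct images, so the specialization map $\mathrm{sp}:\widehat K|_{\widehat{\cA}_t}\to\Psi\widehat K$ is an isomorphism. By naturality,
\[
\mathrm{sp}\circ\hat\theta|_{\widehat{\cA}_t}=\Psi(\hat\theta)\circ\mathrm{sp}=0.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:fibers}
\begin{enumerate}
\item[]
\item Suppose $L\cong\omega_X(E)$ with $E$ reduced and effective, and $x\in E$. Then the operators above define an action of $\HH/(u,\delta)$ on $K_x|_{\cA_c}$ for every $c$. For every $a\in\cA$, the group $\tW$ acts on $\rH^*(\cU_{a,x})$ by ring automorphisms, and the restriction map $(\bR^*f_*\QQ)_{a,x}\to\rH^*(\cU_{a,x})$ is $\HH$-linear.
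\item If $\deg L\geq4g-1$, then $\HH$ acts on $\bigoplus_i\bR^i(f|_{\cU})_*\QQ$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Each assertion says that a certain morphism into a shift of $K$ vanishes on $\cA_c\times\{x\}$. Its source is $K$ for the relations \eqref{eq:rel}, $K\otimes K$ for the compatibility with the product, and $f_*\QQ$ for the compatibility with restriction. All these morphisms vanish over $\cB^\circ$, where $w$ acts by $\sigma_w^*$. Now apply Prop.~\ref{p:vanish}. The classes $u$ and $\delta$ come from $X$, so they vanish when $x$ is fixed.

(2) For any $x$, the line bundle $L\otimes\omega_X^{-1}(-x)$ has degree at least $2g$, so it has no base points. By Bertini's theorem, it has a section whose divisor is reduced and avoids $x$. Thus (1) applies at every $x$, and identities between maps of sheaves can be checked on stalks.
\end{proof}

\begin{ques}
Does Th.~\ref{th:fibers}(2) hold for all $L$ with $2g\leq\deg L<4g-1$?
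\end{ques}

\subsection{A calculation for $\SL(2)$}

\begin{theorem}\label{th:nogo}
Let $G=\SL(2)$, $X=\PP^1$ and $L=\cO(b)$ with $b\geq2$ even. There is no graded action of $\HH$ on $K$, or even on $K_0=K|_{\{0\}\times X}$, in which $\delta$ acts by $c_1(\omega_X)$ and $u$ by $\pm c_1(L)$.
\end{theorem}
\begin{proof}
By Th.~\ref{th:W}, we may choose the model. The stack $\cM_{\bP_0}$ classifies a point $x$ and a traceless Higgs bundle $(\cV,\varphi)$ of rank two with determinant $\cO(-x)$. The stack $\Mpar$ adds a $\varphi$-stable line in $\cV_x$. Let $\cU$ be the locus where $(\cV,\varphi)$ is stable. Since the degree is odd, $\cU$ is Deligne--Mumford and proper over $\cA\times X$ by \cite{Ni}. It contains the anisotropic part. It is smooth by the last paragraph of the proof of Prop.~\ref{p:exist}, applied to the traceless endomorphisms of $\cV$.

We compute the Euler characteristic $\chi$ of $U_{0,x}$ from the fixed points of the scaling action, as in \cite{Hi}. There are no stable bundles of rank two on $\PP^1$, so $\varphi\neq0$. At a fixed point, $\cV$ therefore splits into two weight bundles $\cO(j)\oplus\cO(-1-j)$, and $\varphi$ is a nonzero map $\cO(j)\to\cO(-1-j)\otimes L$. Stability and the existence of this map give $0\leq j<b/2$.

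The line is the fiber of one of the two summands. If it is the second summand, $\varphi$ is arbitrary and we obtain $\PP^{b-1-2j}$. If it is the first, $\varphi$ must vanish at $x$ and we obtain $\PP^{b-2-2j}$. So the fixed locus is $\PP^0\sqcup\PP^1\sqcup\dots\sqcup\PP^{b-1}$, and
\[
\chi=b(b+1)/2.
\]

The automorphism group of the pair $(X,L)$ preserves $\cU$ and is transitive on $X$. Hence $K_0$ has locally constant cohomology sheaves, and it is a dualizable object. We thus have traces
\[
\tr:\Hom(K_0,K_0[2i])\to\rH^{2i}(X).
\]
They are $\rH^*(X)$-linear and vanish on commutators. In degree zero, $\tr$ is the alternating trace on a stalk.

Suppose that $\HH$ acts on $K_0$ as in the statement. Taking $\xi=\alpha_i$ in \eqref{eq:rel} gives $\alpha_i+s_i\alpha_is_i=2us_i$, so $\tr(\alpha_i)=u\tr(s_i)$. Since $\alpha_0+\alpha_1=\delta$, we obtain
\[
\chi\,\delta=\bigl(\tr(s_0)+\tr(s_1)\bigr)u\quad\text{in }\rH^2(X).
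\]
Now $\delta$ has degree $-2$ and $u$ has degree $\pm b$. Hence $\tr(s_0)+\tr(s_1)=\mp(b+1)$, which is odd. But the trace of an involution is an integer congruent to $\chi$ modulo $2$, so this sum is even. This is a contradiction.
\end{proof}

\appendix

\section{Generalities on closures of graphs}\label{s:app}

\subsection{Convolution of two graph closures}
Let $V_1,V_2,V_3$ be complex algebraic spaces of pure dimension $n$ with quotient singularities. Let $f_i:V_i\to\cB$ be proper morphisms to a variety. The $V_i$ are rational homology manifolds, so duality gives an isomorphism
\[
(-)_\#:\rH^{\BM}_{2n}(V_i\times_{\cB}V_j)\xrightarrow{\ \sim\ }\Hom(f_{j,*}\QQ,f_{i,*}\QQ)
\]
which takes convolution to composition; see \cite[Sec.~8.6]{CG}.

Let $\cB^\circ\subset\cB$ be an open set whose preimages $V_i^\circ$ are dense. Let $\sigma:V_1^\circ\to V_2^\circ$ and $\sigma':V_2^\circ\to V_3^\circ$ be isomorphisms over $\cB^\circ$. Write $\Gamma,\Gamma',\Gamma''$ for the closures of the graphs of $\sigma,\sigma',\sigma'\sigma$. Let $\Sigma\subset V_1\times_{\cB}V_3$ be the image of $\Gamma\times_{V_2}\Gamma'$. It is closed and contains $\Gamma''$.

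\begin{lemma}\label{l:graphs}
\begin{enumerate}
\item[]
\item Each fiber of $\Sigma\to V_1$ is the image of a proper algebraic space $F$ with $\rH^1(F,\QQ)=0$.
\item If the part of $\Sigma$ over $\cB-\cB^\circ$ has dimension less than $n$, then $[\Gamma]_\#\circ[\Gamma']_\#=[\Gamma'']_\#$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose resolutions $Y\to\Gamma$ and $Y'\to\Gamma'$. The morphism $p:Y\to V_1$ is proper and birational, and quotient singularities are rational. So $\bR^0p_*\cO=\cO$ and $\bR^1p_*\cO=0$. The exponential sequence then gives $\bR^0p_*\ZZ=\ZZ$ and $\bR^1p_*\ZZ=0$. Thus the fibers of $p$ are connected and have $\rH^1=0$. The same holds for $Y'\to V_2$, and hence for its base change $Y\times_{V_2}Y'\to Y$.

By the Leray spectral sequence, every fiber $F$ of $Y\times_{V_2}Y'\to V_1$ has $\rH^1(F,\QQ)=0$. It surjects onto the corresponding fiber of $\Sigma$.

(2) The convolution $[\Gamma]*[\Gamma']$ is defined as a class in $\rH^{\BM}_{2n}(\Sigma)$, and it agrees with $[\Gamma'']$ over $\cB^\circ$. The difference therefore comes from $\rH^{\BM}_{2n}(\Sigma|_{\cB-\cB^\circ})$, which is zero by assumption.
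\end{proof}

\end{document}
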